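\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tm}{\widetilde m}
\newcommand{\tn}{\widetilde n}
\newcommand{\step}[1]{\medskip\noindent{\itshape #1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Mean-Field Dynamics with Singular Potentials:\\ A Short Proof and a Better Rate}
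\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knowles and Pickl proved that a condensate of $N$ bosons with mean-field interaction follows the
Hartree equation, with an explicit rate, even when the interaction potential is not locally square
integrable. We give a short, self-contained proof of this theorem and of its companion for
$L^2$-type singularities. Both follow from one elementary inequality for the term that creates
pairs of excited particles. The potential is neither truncated nor written as a divergence. The
argument also improves the rate: for the inverse-square potential in three dimensions, the
threshold for the exponent rises from $1/3$ to $2/5$.
\end{abstract}

\section{Introduction}

The state of $N$ bosons in $\R^d$ is a unit vector in $\mathcal H^{(N)}$, the space of
permutation-symmetric functions in $L^2(\R^{Nd})$. In the mean-field scaling it evolves as
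$\Psi_N(t)=\ee^{-\ii tH_N}\Psi_{N,0}$, where
\begin{equation}\label{HN}
H_N=\sum_{i=1}^N h_i+\frac1N\sum_{1\le i<j\le N}W_{ij}\,,\qquad W_{ij}:=w(x_i-x_j)\,.
\end{equation}
Here $h$ is a one-particle Hamiltonian and $w$ is a real, even function. If almost all particles
start in one state $\varphi_0$, with $\norm{\varphi_0}_2=1$, then at time $t$ almost all of them
should be in the state $\varphi(t)$ given by the Hartree equation
\begin{equation}\label{hartree}
\ii\partial_t\varphi=(h+W^\varphi)\varphi\,,\qquad W^\varphi:=w*\abs\varphi^2\,,\qquad
\varphi(0)=\varphi_0\,.
\end{equation}
To make this quantitative, let $p:=|\varphi\rangle\langle\varphi|$ and $q:=1-p$, and set
\begin{equation}\label{alphabeta}
m:=\frac1N\sum_{i=1}^Nq_i\,,\qquad \alpha_N:=\scalar{\Psi_N}{m\Psi_N}\,,\qquad
\beta_N:=\scalar{\Psi_N}{m^{1/2}\Psi_N}\,.
\end{equation}
The observable $m$ is the fraction of particles outside the condensate. The problem is to show
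that $\alpha_N(t)$, or the larger quantity $\beta_N(t)$, stays small.

The subject goes back to Hepp \cite{Hepp} and Spohn \cite{Spohn}. The Coulomb potential was
treated by Erd\H os and Yau \cite{EY}, and with a rate by Rodnianski and Schlein \cite{RS}. Pickl
\cite{Pickl} introduced the method of applying Gr\"onwall's lemma directly to functionals such as
\eqref{alphabeta}. With it, Knowles and Pickl \cite{KP} proved two theorems for general $h$. The
first \cite[Theorem 3.1]{KP} propagates the bound $\alpha_N=O(1/N)$ for $w\in L^2+L^\infty$. The
second and much harder one \cite[Theorem 4.1]{KP} controls $\beta_N$ for $w\in L^r+L^\infty$,
$r\le2$, provided that
\begin{equation}\label{sigma}
\sigma:=d\Bigl(\frac1r-\frac12\Bigr)
\end{equation}
is less than $1$. Its error term is $N^{-(1-\sigma)/(2-\sigma)}$.

The locally square-integrable case has been revisited often. The optimal rate in trace norm was
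found in \cite{CLS,CLL}, and Pickl's argument was reformulated in \cite{BG} and applied to
purified mixed states in \cite{LW}. For the second theorem in its full generality we know of no
proof besides the original one. That proof cuts $w$ at an $N$-dependent height, writes the
singular part as a divergence, and integrates by parts. For the remaining part it splits the
spectrum of $m$ at a second $N$-dependent threshold and estimates the two regimes separately.
Weights are commuted through the interaction in each term, and the two thresholds are optimized at
the end.

In this article we prove both theorems without these steps. Two observations replace them.
\begin{enumerate}
\item The delicate term in $\dot\alpha_N$ creates a pair of particles with wave function
$w(x-y)\varphi(x)\varphi(y)$. By expanding one square (Lemma \ref{lem:pair}) we find that only the
\emph{operator} norm of this kernel enters the Gr\"onwall constant, and this norm is finite for
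$w\in L^1+L^\infty$. The $L^2$ norm of the kernel comes with a factor $N^{-1/2}$, and a small
amount of kinetic energy suffices to make it finite.
\item The time derivative of the square root of $m$ is an average of expressions of the same form
as $\dot\alpha_N$; see \eqref{chain}. Hence no weights appear when the interaction is estimated.
\end{enumerate}
For the first theorem, whose known proofs are already short, this removes the weights and the
inverse powers of $m$. For the second it removes most of the proof. It also reduces the error to
$N^{-1/(2+\sigma)}$ and admits the endpoint $\sigma=1$ when $d\ge3$.

Several ingredients are taken from earlier work. The functionals \eqref{alphabeta} and the
decomposition in Lemma \ref{lem:J} come from \cite{Pickl,KP}. The use of energy conservation, and
the way the energy is split in Lemma \ref{lem:energy}, are due to \cite{KP}. Averaging over the
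second particle also occurs there, for the truncated potential, and regularized square-root
weights appear in \cite{PicklGP}. Lemma \ref{lem:pair} is an $N$-particle relative of a lower
bound for quadratic Hamiltonians on Fock space \cite[Lemma 9]{NNS}. Our way of applying it, with
a constant plus a small multiple of the kinetic energy, parallels the use of that bound by Nam and
Napi\'orkowski \cite{NN}. Formula \eqref{chain} is the classical solution of the Lyapunov equation
\cite[Section VII.2]{Bhatia}. Everything we need from these sources is proved below. Apart from
basic functional analysis, the proofs quote only the Gagliardo--Nirenberg--Sobolev inequality.

Section \ref{sec:ind} relates $\alpha_N$ and $\beta_N$ to reduced density matrices. Section
\ref{sec:L2} contains the two basic lemmas and the first theorem. Section \ref{sec:sing} contains
the second theorem.

\subsubsection*{Notations}
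We take $N\ge2$ and $t\ge0$, and usually drop both from the notation. We set $\theta:=(N-1)/N$.
Subscripts on an operator name the variables on which it acts. Scalar products are antilinear in
the first argument, and matrix elements of unbounded operators are meant as forms. The $L^r$ norm
is $\norm\cdot_r$, and an unmarked norm is an $L^2$ norm or an operator norm. For
$u\in L^2(\R^{2d})$ we write $\norm u_\op$ for the norm of the integral operator with kernel $u$,
so that $\norm u_\op\le\norm u_2$. Form domains are denoted by $\mathcal Q(\cdot)$. The constants
in $C$, $O(\cdot)$ and $\lesssim$ depend only on $d$, $h$, $w$ and $r$.

\section{Indicators of condensation}\label{sec:ind}

For symmetric $\Phi$ we have $\norm{q_i\Phi}^2=\scalar\Phi{m\Phi}$ for every $i$. In particular
$\alpha=\norm{q_1\Psi}^2$. The following standard lemma turns our theorems into statements about
the reduced density matrices $\gamma^{(k)}:=\tr_{k+1,\dots,N}|\Psi\rangle\langle\Psi|$. It is not
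needed for their proofs.

\begin{lemma}\label{lem:ind}
For $1\le k\le N$,
\[
1-\tr\bigl(\gamma^{(k)}p^{\otimes k}\bigr)\le k\alpha\le k\beta\,,\qquad
\tr\bigl|\gamma^{(k)}-p^{\otimes k}\bigr|\le2\sqrt{k\alpha}\,.
\]
\end{lemma}

\begin{proof}
The first claim follows from $1-p_1\cdots p_k\le q_1+\dots+q_k$ and $0\le m\le1$. Two rank-one
projectors $\pi,\pi'$ satisfy $\tr\abs{\pi-\pi'}=2(1-\tr\pi\pi')^{1/2}$. The second claim follows
by writing $\gamma^{(k)}$ as a convex combination of such projectors and using the concavity of
the square root.
\end{proof}

\section{Convergence for locally square-integrable potentials}\label{sec:L2}

\subsection{Outline and statement}
We write $\dot\alpha$ as a quadratic form $J(\Psi)$ made of three terms. Two of them contain
enough factors $q$ for the Cauchy--Schwarz inequality, and the third is the pair term. The
assumptions are those of \cite[Theorem 3.1]{KP}.
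\begin{itemize}
\item[(A1)] The operator $h$ is self-adjoint and semibounded. After adding a constant, $h\ge0$. We
write $X_N:=\mathcal Q(\sum_ih_i)\subset\mathcal H^{(N)}$, equipped with the form norm.
\item[(A2)] The operator $H_N$ is self-adjoint and bounded below, with
$\mathcal Q(H_N)\subset X_N$.
\item[(A3)] $w\in L^{r_1}+L^{r_2}$ for some $2\le r_1\le r_2\le\infty$.
\item[(A4)] $\varphi\in C(\R;X_1\cap L^{\rho_1})\cap C^1(\R;X_1^*)$, where $1/r_i+1/\rho_i=1/2$.
\end{itemize}
The sum \eqref{HN} is understood in the sense of forms. That is, the form of $H_N$ is the closure
of the sum of the individual forms on
$\mathcal D_N:=\{\Phi\in X_N:\abs{W_{12}}^{1/2}\Phi\in L^2\}$.

\begin{theorem}\label{thm:L2}
Suppose that {\rm(A1)--(A4)} hold and that $\Psi_{N,0}\in\mathcal Q(H_N)$ is normalized. Then
\[
\alpha_N(t)\le\Bigl(\alpha_N(0)+\frac1N\Bigr)\exp\Bigl(6\int_0^tL(s)\,\dd s\Bigr)\,,\qquad
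L:=\bigl\lVert w^2*\abs\varphi^2\bigr\rVert_\infty^{1/2}\,.
\]
\end{theorem}

\begin{remark}
H\"older's inequality, applied to $\norm{w(\cdot-y)\varphi}_2$, gives
\[
L\le\norm w_{L^{r_1}+L^{r_2}}\bigl(\norm\varphi_{\rho_1}+\norm\varphi_{\rho_2}\bigr)\,.
\]
Thus Theorem \ref{thm:L2} contains \cite[Theorem 3.1]{KP}, where the constant is $32$ in place of
$6$. Together with Lemma \ref{lem:ind} it gives \cite[Corollary 3.2]{KP}.
\end{remark}

\subsection{Example: the Coulomb potential}
Let $d=3$, $h=-\Delta$, $w(x)=a\abs x^{-1}$ and $\varphi_0\in H^1$. Hardy's inequality gives
$L\le2\abs a\norm{\nabla\varphi}$, which is bounded in time by the conservation laws of
\eqref{hartree}. For product initial data, $N\alpha_N(t)$ therefore grows at most exponentially in
$t$, uniformly in $N$.

\subsection{Proof of Theorem \ref{thm:L2}}
Sections \ref{sec:J} and \ref{sec:pair} serve for both theorems. We compute with vectors in
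$\mathcal D_N$ and postpone the routine passage to $\mathcal Q(H_N)$ to Section \ref{sec:dom}.

\subsubsection{The time derivative}\label{sec:J}
By \eqref{hartree} we have $\ii\dot p=[h+W^\varphi,p]$. A function $F(m)$ is a polynomial in
$p_1,\dots,p_N$, so it evolves with the generator $\sum_i(h_i+W_i^\varphi)$. Hence
\begin{equation}\label{deriv}
\frac{\dd}{\dd t}\scalar\Psi{F(m)\Psi}=2\im\scalar{F(m)\Psi}{D\Psi}\,,\qquad
D:=\frac1N\sum_{i<j}W_{ij}-\sum_iW^\varphi_i\,.
\end{equation}
For symmetric $\Phi$, not necessarily normalized, we put $J(\Phi):=2\im\scalar{m\Phi}{D\Phi}$.
Thus $\dot\alpha=J(\Psi)$.

\begin{lemma}\label{lem:J}
We have $J(\Phi)=2\im\bigl[\mathrm{(I)}+\mathrm{(II)}+\mathrm{(III)}\bigr]$, where
\begin{align*}
\mathrm{(I)}&:=-\scalar{q_1\Phi}{W_1^\varphi p_1(\theta q_2+N^{-1})\Phi}\,,\\
\mathrm{(II)}&:=\theta\scalar{q_1q_2\Phi}{W_{12}\,p_1q_2\Phi}\,,\\
\mathrm{(III)}&:=\theta\scalar{q_1q_2\Phi}{W_{12}\,p_1p_2\Phi}\,.
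\end{align*}
\end{lemma}

\begin{proof}
By symmetry we may replace $m$ with $q_1$. The number $\scalar{q_1\Phi}{Dq_1\Phi}$ is real, and
the terms of $D$ that do not involve $x_1$ vanish between $q_1$ and $p_1$. Therefore
\[
J(\Phi)=2\im\scalar{q_1\Phi}{(\theta W_{12}-W_1^\varphi)p_1\Phi}\,.
\]
Insert $p_2+q_2$ on both sides of $W_{12}$. The two terms with $q_2$ on the left are (II) and
(III). The term $\scalar{q_1p_2\Phi}{W_{12}p_1q_2\Phi}$ is real, as one sees by exchanging $x_1$
and $x_2$. Finally $p_2W_{12}p_2=W_1^\varphi p_2$ and $\theta p_2-1=-(\theta q_2+N^{-1})$, which
gives (I).
\end{proof}

The Cauchy--Schwarz inequality yields at once
\begin{equation}\label{termI}
\abs{\mathrm{(I)}}\le\norm{W^\varphi}_\infty\bigl(\norm{q_1\Phi}^2+N^{-1}\norm\Phi^2\bigr)\,.
\end{equation}

\subsubsection{A pair inequality}\label{sec:pair}

\begin{lemma}\label{lem:pair}
Let $u\in L^2(\R^{2d})$ and $U:=|u\rangle\langle\varphi\otimes\varphi|$. Let
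$\Phi\in\mathcal H^{(N)}$, and let $\Xi\in L^2(\R^{Nd})$ be symmetric in $x_2,\dots,x_N$. Then
\[
\theta\,\abs{\scalar\Xi{q_2U_{12}\Phi}}\le\norm\Xi\,
\Bigl(\norm u_\op^2\norm{q_1\Phi}^2+\frac1N\norm u_2^2\norm\Phi^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
By symmetry the left-hand side equals $\abs{\scalar\Xi Y}$, where
$Y:=N^{-1}\sum_{j\ge2}q_jU_{1j}\Phi$. Expand $N^2\norm Y^2$. Each of the $N-1$ diagonal terms is
at most $\norm u_2^2\norm\Phi^2$. Each of the fewer than $N^2$ other terms equals
\[
\scalar{q_2U_{12}\Phi}{q_3U_{13}\Phi}=\scalar{U_{12}q_3\Phi}{U_{13}q_2\Phi}\,.
\]
Write $p_1p_2q_3\Phi=\varphi(x_1)\varphi(x_2)g(x_3,z)$ with $z=(x_4,\dots,x_N)$, so that
$\norm g\le\norm{q_1\Phi}$. The two vectors on the right are then $u(x_1,x_2)g(x_3,z)$ and
$u(x_1,x_3)g(x_2,z)$. Their scalar product is
\[
\int\dd x_1\,\dd z\,\Bigl|\int\dd y\;u(x_1,y)\,\overline{g(y,z)}\Bigr|^2
\le\norm u_\op^2\norm g^2\,.\qedhere
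\]
\end{proof}

\subsubsection{The estimate of $\dot\alpha$}
We have $\norm{W^\varphi}_\infty\le L$ by Cauchy--Schwarz. We also have $\norm{W_{12}p_1}\le L$,
because $p_1W_{12}^2p_1=(w^2*\abs\varphi^2)(x_2)\,p_1$. Take $\Phi=\Psi$. Then
$\abs{\mathrm{(I)}}\le L(\alpha+1/N)$ and $\abs{\mathrm{(II)}}\le L\alpha$. Apply Lemma
\ref{lem:pair} with $\Xi=q_1\Psi$ and $u=W_{12}\,\varphi\otimes\varphi$. Since
$\norm u_\op\le\norm u_2\le L$, it gives $\abs{\mathrm{(III)}}\le L(\alpha+1/N)$. Hence
\[
\dot\alpha\le6L\,(\alpha+1/N)\,,
\]
and Gr\"onwall's lemma proves Theorem \ref{thm:L2}.\qed

\subsubsection{A note on domains}\label{sec:dom}
Under the assumptions of either theorem, $\varphi\in X_1$, the function $\abs w*\abs\varphi^2$ is
bounded, and the operator $(1+h_1)^{-1/2}W_{12}p_1$ is bounded. (For Theorem \ref{thm:sing} see
\eqref{L1} and \eqref{res}.) By the first two facts, each $p_i$ preserves the finiteness of the
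kinetic energy and of the expectation of every $\abs{W_{jk}}$. So all our matrix elements are
defined for $\Phi\in\mathcal D_N$, and the components $\Phi_k$ of $\Phi$ in the eigenspaces
$\{m=k/N\}$ lie in $\mathcal D_N$.

The block $q_1q_2W_{12}q_1q_2$ does not connect different eigenspaces, and every other block of
$W_{12}$ has a factor $p_1$ or $p_2$. The third fact therefore gives
$\sum_k\scalar{\Phi_k}{H_N\Phi_k}\le\scalar\Phi{H_N\Phi}+c\norm\Phi_{X_N}^2$ for some $c=c(N,t)$.
Now $H_N$ is bounded below, and the inclusion $\mathcal Q(H_N)\subset X_N$ is continuous by the
closed graph theorem. Hence every $F(m)$ is bounded on $\mathcal Q(H_N)$. Our bounds on the
right-hand side of \eqref{deriv}, and Lemma \ref{lem:energy} below, thus extend from
$\mathcal D_N$ to $\mathcal Q(H_N)$ by density.

This also justifies the product rule in \eqref{deriv}. Indeed,
$\Psi\in C(\R;\mathcal Q(H_N))\cap C^1(\R;\mathcal Q(H_N)^*)$. Under (A4) we use only $F(m)=m$,
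which is $C^1$ in $t$ as an operator from $X_N$ to $X_N^*$. Under (B5) below, every $F(m)$ is
$C^1$ in operator norm.

\section{Convergence for more singular potentials}\label{sec:sing}

\subsection{Outline and statement}
If $w$ is not locally square integrable then $W_{12}p_1$ is unbounded, and the estimate of $J$
involves the kinetic energy of the particles outside the condensate. Conservation of energy
controls this kinetic energy by $\beta$ rather than by $\alpha$. We therefore apply Gr\"onwall's
lemma to a regularized version of $\beta$, whose derivative we express through $J$. We assume the
following.
\begin{itemize}
\item[(B1)] (A1) holds, and $-\Delta\le\kappa_1h+\kappa_2$ as forms for some $\kappa_1,\kappa_2>0$.
\item[(B2)] (A2) holds.
\item[(B3)] For some $\kappa_3\in(0,1)$ the form $(1-\kappa_3)(h_1+h_2)+W_{12}$ is nonnegative on
$\mathcal H^{(2)}$.
\item[(B4)] $w\in L^r+L^\infty$ with $1\le r\le2$, and the exponent \eqref{sigma} satisfies
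$\sigma<1$. If $d\ge3$, then $\sigma=1$ is allowed as well.
\item[(B5)] $\varphi\in C(\R;\mathcal Q(h^2)\cap L^\infty)\cap C^1(\R;L^2)$.
\end{itemize}
Except for the added endpoint, these are the assumptions of \cite[Theorem 4.1]{KP}.\footnote{There
the condition $\sigma<1$ is written as $r>r_0$, where $1/r_0=1/2+1/d$. The condition $r\ge1$ is
then automatic for $d\ge2$. For $d=1$ it is implicit in \cite{KP}, where $L^r+L^\infty$ is a sum
of Banach spaces and the proof uses $\norm w_{L^1+L^\infty}$.} The energies per particle are
\[
E^\Psi_N:=\frac1N\scalar\Psi{H_N\Psi}\,,\qquad
E^\varphi:=\scalar\varphi{h\varphi}+\frac12\scalar\varphi{W^\varphi\varphi}\,.
\]
The first is conserved by the spectral theorem. The second is conserved because, by (B5), its
derivative is $2\re\scalar{\dot\varphi}{\ii\dot\varphi}=0$. We set
\[
\mathcal E_N:=\max\{E_N^\Psi-E^\varphi,0\}\,,\qquad
\Lambda:=\norm{(1+h^2)^{1/2}\varphi}+\norm\varphi_\infty\ge1\,.
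\]

\begin{theorem}\label{thm:sing}
Suppose that {\rm(B1)--(B5)} hold and that $\Psi_{N,0}\in\mathcal Q(H_N)$ is normalized. Then
\[
\beta_N(t)\le\Bigl(\beta_N(0)+\mathcal E_N+\frac1{N^\eta}\Bigr)
\exp\Bigl(K\int_0^t\Lambda(s)^2\,\dd s\Bigr)\,,\qquad\eta:=\frac1{2+\sigma}\,,
\]
where $K$ depends only on $d$, $h$, $w$ and $r$.
\end{theorem}

\begin{remark}
In \cite[Theorem 4.1]{KP} the integrand is $1+\Lambda^3\ge\Lambda^2$, and the exponent is
\[
\eta_0=\frac{r/r_0-1}{2r/r_0-r/2-1}=\frac{1-\sigma}{2-\sigma}=\eta-\frac{\sigma^2}{4-\sigma^2}\,.
\]
Thus $\eta>\eta_0$ for every $r<2$. As $\sigma\to1$ we have $\eta_0\to0$ but $\eta\to1/3$.
\end{remark}

\begin{remark}
The bound in \cite{KP} is printed with $E_N^\Psi-E^\varphi$ in place of its positive part
$\mathcal E_N$. In general the positive part is needed. For $w=0$, $h=-\Delta$ and
$\Psi_{N,0}=\psi^{\otimes N}$ with $\norm{\nabla\varphi_0}^2>\norm{\nabla\psi}^2+2$, the
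right-hand side would otherwise be negative. Halving $\eps$ in the proof below changes only the
constants, and gives Theorem \ref{thm:sing} with $\frac12N^{-\eta}$ in place of $N^{-\eta}$. So
the printed form holds too whenever $E_N^\Psi-E^\varphi\ge-\frac12N^{-\eta_0}$.
\end{remark}

\subsection{Example: the inverse-square potential}
Let $d=3$, $h=-\Delta$ and $w(x)=a\abs x^{-2}$ with $a>-1/2$. Hardy's inequality gives
(B1)--(B3), and (B4) holds for every $\sigma\in(1/2,1]$. For (B5) with $\varphi_0\in H^2$ see
\cite[Section 4.2]{KP}. If $\Psi_{N,0}=\varphi_0^{\otimes N}$, then $\beta_N(0)=0$ and
$\mathcal E_N$ is at most of order $1/N$. At fixed $t$, therefore, $\beta_N(t)$ is at most of
order $N^{-\eta}$ for every $\eta<2/5$. The range obtained in \cite{KP} is $\eta<1/3$.

\subsection{Proof of Theorem \ref{thm:sing}}
Define
\[
\eps:=N^{-\eta}\,,\qquad n:=(m+\eps^2)^{1/2}\,,\qquad b:=\scalar\Psi{n\Psi}\,,\qquad
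G:=h_1^{1/2}q_1\,.
\]
The value of $\eta$ is chosen so that $\eps^{-\sigma/2}=\eps\sqrt N$. Note that $1/N\le\eps^2\le b$
and $\alpha\le\beta\le b\le\beta+\eps$. For symmetric $\Phi$ we have
\begin{equation}\label{nPhi}
\norm{n\Phi}^2=\norm{q_1\Phi}^2+\eps^2\norm\Phi^2\,.
\end{equation}
Let $\tm:=N^{-1}(1+\sum_{i\ge2}q_i)$ and $\tn:=(\tm+\eps^2)^{1/2}$. These operators agree with $m$
and $n$ on the range of $q_1$, and they commute with every operator acting on $x_1$ alone. In
particular $GF(n)=F(\tn)G$ for every function $F$. Moreover,
\begin{equation}\label{ntilde}
\eps\le n\le\tn\le\sqrt2\,,\qquad \tn\le\sqrt2\,n\,,\qquad
\frac1{N-1}\sum_{i\ge2}q_i\le\tm\le\tn\,.
\end{equation}

\subsubsection{A bound on the three terms}
We use two properties of $w$. First, since $L^r\subset L^1+L^\infty$,
\begin{equation}\label{L1}
\norm{W^\varphi}_\infty\le\bigl\lVert\abs w*\abs\varphi^2\bigr\rVert_\infty\lesssim\Lambda^2\,.
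\end{equation}
Second,
\begin{equation}\label{res}
\bigl\lVert(1+\lambda h_1)^{-1/2}W_{12}\,p_1\bigr\rVert\lesssim\Lambda\,\lambda^{-\sigma/2}
\qquad(0<\lambda\le1)\,.
\end{equation}
To prove \eqref{res}, recall the Gagliardo--Nirenberg--Sobolev inequality \cite{Nirenberg}: for
$r,\sigma$ as in (B4) and $1/r+1/r'=1$, every $v\in H^1(\R^d)$ satisfies
$\norm v_{r'}\lesssim\norm v^{1-\sigma}\norm{\nabla v}^\sigma$. By (B1) we have
$\norm{\nabla v}\lesssim\lambda^{-1/2}\norm{(1+\lambda h)^{1/2}v}$. H\"older's inequality now
gives, uniformly in $y$,
\[
\int\dd x\;\abs{v(x)\,w(x-y)\,\varphi(x)}\lesssim\norm\varphi_\infty\norm v_{r'}+\norm v
\lesssim\Lambda\,\lambda^{-\sigma/2}\norm{(1+\lambda h)^{1/2}v}\,.
\]
Using this in the variable $x_1$, and Cauchy--Schwarz in the other variables, we obtain
\eqref{res}.

\begin{lemma}\label{lem:three}
For every $\Phi\in\mathcal D_N$, the terms of Lemma \ref{lem:J} satisfy
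\[
\abs{\mathrm{(I)}}+\abs{\mathrm{(II)}}+\abs{\mathrm{(III)}}\lesssim
\Lambda\norm{n\Phi}\,\bigl(\Lambda\norm{n\Phi}+\norm{\tn^{1/2}G\Phi}\bigr)\,.
\]
\end{lemma}

\begin{proof}
For (I), combine \eqref{termI}, \eqref{nPhi} and \eqref{L1}.

\step{Term $\mathrm{(II)}$.} By \eqref{res} with $\lambda=1$,
\[
\abs{\mathrm{(II)}}\lesssim\Lambda\norm{q_2\Phi}\,\norm{(1+h_1)^{1/2}q_1q_2\Phi}
\le\Lambda\norm{n\Phi}\bigl(\norm{n\Phi}+\norm{q_2G\Phi}\bigr)\,.
\]
Since $G\Phi$ is symmetric in $x_2,\dots,x_N$, the last part of \eqref{ntilde} gives
$\norm{q_2G\Phi}\le\norm{\tn^{1/2}G\Phi}$.

\step{Term $\mathrm{(III)}$.} Let $S:=(\Lambda^2+\eps h)^{1/2}$. In the notation of Lemma
\ref{lem:pair} we have $\mathrm{(III)}=\theta\scalar\Xi{q_2U_{12}\Phi}$, with
\[
\Xi:=S_1q_1\Phi\,,\qquad u:=S_1^{-1}W_{12}\,\varphi\otimes\varphi\,.
\]
From $S^2\ge1+\eps h$ and \eqref{res} we get
$\norm u_2\lesssim\Lambda\eps^{-\sigma/2}=\Lambda\eps\sqrt N$. For unit vectors $v,v'\in L^2$, the
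Cauchy--Schwarz inequality, \eqref{L1} and $S\ge\Lambda$ give
\[
\abs{\scalar{v\otimes v'}u}\le\int\dd x\,\dd y\;\abs{w(x-y)}\,\abs{(S^{-1}v)(x)\varphi(y)}\,
\abs{\varphi(x)v'(y)}\lesssim\Lambda^2\norm{S^{-1}v}\le\Lambda\,.
\]
Thus $\norm u_\op\lesssim\Lambda$. Lemma \ref{lem:pair} and \eqref{nPhi} now yield
$\abs{\mathrm{(III)}}\lesssim\Lambda\norm{n\Phi}\norm\Xi$. Finally, as $\eps\le\tn$,
\[
\norm\Xi^2=\Lambda^2\norm{q_1\Phi}^2+\eps\norm{G\Phi}^2
\le\Lambda^2\norm{n\Phi}^2+\norm{\tn^{1/2}G\Phi}^2\,.\qedhere
\]
\end{proof}

\subsubsection{The kinetic energy outside the condensate}
Let $A$ be a one-particle operator with $A\varphi\in L^2$. Since
$\norm{n^{-1/2}q_1\Psi}^2=\scalar\Psi{mn^{-1}\Psi}\le b$ and $\tn\le\sqrt2\,n$, we have
\begin{equation}\label{linear}
\abs{\scalar{q_1\Psi}{A_1p_1\Psi}}=\abs{\scalar{n^{-1/2}q_1\Psi}{A_1p_1\tn^{1/2}\Psi}}
\lesssim\norm{A\varphi}\,b\,.
\end{equation}
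The same argument applies with $p_1p_2$ in place of $p_1$.

\begin{lemma}\label{lem:energy}
We have $\norm{G\Psi}^2\lesssim\mathcal E+\Lambda^2b$.
\end{lemma}

\begin{proof}
Let $T:=h_1+h_2+\theta W_{12}$, $P:=p_1p_2$ and $Q:=1-P$. By symmetry,
\[
2E^\Psi=\scalar\Psi{T\Psi}
=\scalar{P\Psi}{TP\Psi}+2\re\scalar{Q\Psi}{TP\Psi}+\scalar{Q\Psi}{TQ\Psi}\,.
\]
For the first term we use $0\le1-\norm{P\Psi}^2\le2\alpha$ and \eqref{L1}, and find
\[
\scalar{P\Psi}{TP\Psi}
=\bigl(2E^\varphi-N^{-1}\scalar\varphi{W^\varphi\varphi}\bigr)\norm{P\Psi}^2
=2E^\varphi+O(\Lambda^2b)\,.
\]
In the second we write $Q=q_1p_2+p_1q_2+q_1q_2$. Then \eqref{linear} and Lemma \ref{lem:three},
with $\Phi=\Psi$ and $n\le\tn\le\sqrt2$, give
\[
\scalar{Q\Psi}{TP\Psi}=2\scalar{q_1\Psi}{(h_1+\theta W_1^\varphi)p_1p_2\Psi}+\mathrm{(III)}
=O\bigl(\Lambda^2b+\Lambda\sqrt b\,\norm{G\Psi}\bigr)\,.
\]
For the third, (B3) and $0\le\theta\le1$ imply $T\ge\kappa_3(h_1+h_2)$ on functions symmetric in
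$x_1,x_2$. Since $Q=q_1+p_1q_2$ and $\norm{h_1^{1/2}p_1q_2\Psi}^2\le\Lambda^2b$, we get
\[
\scalar{Q\Psi}{TQ\Psi}\ge2\kappa_3\norm{h_1^{1/2}Q\Psi}^2\ge\kappa_3\norm{G\Psi}^2-2\Lambda^2b\,.
\]
Altogether,
\[
\kappa_3\norm{G\Psi}^2\le2(E^\Psi-E^\varphi)+C\Lambda^2b+C\Lambda\sqrt b\,\norm{G\Psi}\,.
\]
The last term is at most $\frac12\kappa_3\norm{G\Psi}^2+O(\Lambda^2b)$, and the lemma follows.
\end{proof}

\subsubsection{The estimate of $\dot b$}
We claim that
\begin{equation}\label{chain}
\dot b=2\im\scalar{n\Psi}{D\Psi}=\int_0^\infty J\bigl(\ee^{-\tau n}\Psi\bigr)\,\dd\tau\,.
\end{equation}
The first equality is \eqref{deriv}. For the second, decompose $\Psi=\sum_k\Psi_k$ into
eigenvectors of $m$, and let $m_k$ and $n_k$ be the corresponding eigenvalues of $m$ and $n$. As
$D$ is symmetric, every real function $F$ satisfies
\[
2\im\scalar{F(m)\Psi}{D\Psi}=\sum_{k,l}\bigl(F(m_k)-F(m_l)\bigr)\im\scalar{\Psi_k}{D\Psi_l}\,.
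\]
The same holds for $\ee^{-\tau n}\Psi$, whose components are $\ee^{-\tau n_k}\Psi_k$. So
\eqref{chain} reduces to the identity
\[
n_k-n_l=\frac{m_k-m_l}{n_k+n_l}
=(m_k-m_l)\int_0^\infty\ee^{-\tau n_k}\,\ee^{-\tau n_l}\,\dd\tau\,.
\]

\step{Conclusion of the proof.} Lemmas \ref{lem:J} and \ref{lem:three} give
$\abs{J(\Phi)}\lesssim\Lambda^2\norm{n\Phi}^2+\norm{\tn^{1/2}G\Phi}^2$. We insert this into
\eqref{chain} and use $G\ee^{-\tau n}=\ee^{-\tau\tn}G$, which yields
\[
\dot b\lesssim\int_0^\infty\Bigl(\Lambda^2\norm{n\,\ee^{-\tau n}\Psi}^2
+\norm{\tn^{1/2}\ee^{-\tau\tn}G\Psi}^2\Bigr)\dd\tau
=\frac12\bigl(\Lambda^2b+\norm{G\Psi}^2\bigr)\,.
\]
By Lemma \ref{lem:energy},
\begin{equation}\label{final}
\dot b\le K\Lambda^2\,(b+\mathcal E)\,.
\end{equation}
Since $\mathcal E$ is constant and $\beta\le b\le\beta+N^{-\eta}$, Gr\"onwall's lemma for
$b+\mathcal E$ proves Theorem \ref{thm:sing}.\qed

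\subsection{A remark on time-dependent one-particle Hamiltonians}
The extension to $h=h(t)$ in \cite[Section 4.4]{KP} carries over with the new exponent. Suppose
that (B1)--(B4) hold with constants independent of $t$, and that $\Lambda$, $\norm{\dot h\varphi}$
and $\norm{(1+h)^{-1/2}\dot h(1+h)^{-1/2}}$ are locally bounded. Suppose also that the two
evolutions are regular enough for \eqref{deriv} and for the energy balance
\[
\frac{\dd}{\dd t}(E^\Psi-E^\varphi)=\scalar\Psi{\dot h_1\Psi}-\scalar\varphi{\dot h\varphi}
\]
to hold. The right-hand side equals
\[
-\alpha\scalar\varphi{\dot h\varphi}+2\re\scalar{q_1\Psi}{\dot h_1p_1\Psi}
+\scalar{q_1\Psi}{\dot h_1q_1\Psi}\,.
\]
By \eqref{linear} and Lemma \ref{lem:energy}, its modulus is at most $c(t)(b+\mathcal E)$, where
$c$ is locally bounded and independent of $N$. The estimates leading to \eqref{final} were made at
a fixed time, so \eqref{final} remains true. Gr\"onwall's lemma for $b+\mathcal E$ then gives the
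bound of Theorem \ref{thm:sing}, with $\mathcal E_N(0)$ in place of $\mathcal E_N$ and
$K\Lambda^2+c$ in place of $K\Lambda^2$.

\end{document}
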